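\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\Op}{\mathcal O}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Un}{\operatorname{Un}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PSh}{\operatorname{PSh}}
\newcommand{\colim}{\operatorname*{colim}}

\begin{document}

\title[String operations with arbitrary coefficients]
{String Operations for V$_k$-algebras with Arbitrary Coefficients}
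\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1\leq k\leq\infty$, we construct the string operations of a
V$_k$-algebra over any commutative ring or ring spectrum. They give an
action of the homology of moduli spaces through degree $2k-4$, and this
range is optimal. We then show that V$_k$-structures classify a type of
fully extended field theory, in an arbitrary symmetric monoidal
$(\infty,2)$-category.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

String topology \cite{CS} led to the expectation that a duality on an
associative algebra makes its Hochschild complex into a two-dimensional
field theory. For nondegenerate pairings, this was proved in
characteristic zero in \cite{C}, \cite{KS}, and over the integers in
\cite{WW}. Barkan, Steinebrunner and Zhang \cite{BSZ} carried out the
passage from open to closed field theories in a general symmetric
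monoidal $\infty$-category.

Tradler and Zeinalian found that nondegeneracy is not needed. Their
V$_k$-algebras have an operation for each planar vertex with at least
one and at most $k$ outgoing edges. Their main result
\cite[Theorem 4.3]{TZ} states that a PROP $\mathcal{DG}_k^\bullet$ of
directed graphs acts on the cyclic Hochschild complex of a
V$_k$-algebra of finite type over a field of characteristic zero. For
$k=\infty$ these algebras are now called pre-Calabi--Yau. Kontsevich,
Takeda and Vlassopoulos \cite{KTV}, and Merkulov \cite{M} in the cyclic
case, removed the finiteness assumption and expressed the homology of
the PROP in terms of moduli spaces of curves. Both papers take
$k=\infty$ and work in characteristic zero. In the introduction of
\cite{KTV} it is proposed that a pre-Calabi--Yau object in a suitable
$\mathbb Q$-linear $(\infty,2)$-category should define a fully extended
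field theory on the bordisms built from handles of index one. Small
values of $k$ are used in \cite{RTW} to construct individual string
operations.

In this paper we treat all values of $k$, with no assumption on
finiteness, characteristic, or linearity. We construct a category
$\OC_k$ of surfaces carrying a directed graph of type at most $k$.
Theorem \ref{main} shows that a V$_k$-structure on an algebra $A$ is
the same as an action of $\OC_k$ on $A$ and its Hochschild complex. The
category $\OC_\infty$ is the open/closed cobordism category with
positive boundary, including its gluing maps, and the functor
$\OC_k\to\OC_\infty$ is $(2k-3)$-connected on mapping spaces. Thus the
homology of moduli spaces acts through degree $2k-4$, over any ring. An
algebra of dimension $k+3$ shows that this fails in degree $2k-3$.

The operations extend down to points. Theorem \ref{extended} classifies
the resulting field theories, for every $k$, in every symmetric
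monoidal $(\infty,2)$-category. Theorem \ref{morita} shows that for
algebras and bimodules the classifying data are exactly
V$_k$-structures. For $k=\infty$ this proves the proposal of
\cite{KTV}, with pre-Calabi--Yau objects defined as in Definition
\ref{object}, and without a condition on the target. Finally, we show
that over a field the stable homology of mapping class groups acts
trivially on every V$_\infty$-algebra of nonzero Calabi--Yau dimension.

The passage from open to extended theories follows Lurie's outline
\cite[Section 4.2]{L3}, and we use the excision theorem of \cite{BSZ}.
Comparisons of acyclic directed graphs with undirected ones appear in
\cite{Z}, \cite{KTV} and \cite{M}. As in the last two papers, we omit
graphs with directed cycles, since they evaluate to traces and need not
make sense without finiteness. Our operations are characterized by a
universal property, and we do not compare them cell by cell with the
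formulas of \cite{TZ}.

The sections are arranged as follows. Section \ref{bordisms} collects
what we need about bordisms. Section \ref{algebras} defines
V$_k$-algebras with general coefficients and compares directed graphs
with surfaces. Section \ref{operations} constructs the action and
proves that its range is optimal. Section \ref{variations} treats
extended theories and stable operations.

\section{Bordisms of middle index}\label{bordisms}

Throughout, category means $\infty$-category, $2$-category means
$(\infty,2)$-category, and monoidal means symmetric monoidal. Manifolds
are oriented. We denote by $\C$ a presentable monoidal category whose
tensor product preserves colimits in each variable. Examples are
spectra and the derived category $D(R)$ of a commutative ring.

\subsection{Unfolding}\label{unfolding}

Let $\B$ be the category of $0$-manifolds and $1$-dimensional bordisms.
The slice $\M=\B_{\emptyset/}$ is the category of compact $1$-manifolds
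and embeddings. Let $\D\subset\M$ be the full subcategory of disjoint
unions of copies of the interval $I$. A unital associative algebra $A$
in $\C$ is a monoidal functor $\D\to\C$. Its left Kan extension to $\M$
is factorization homology $\int A$, and $CH(A)=\int_{S^1}A$ is the
Hochschild complex.

Give $\mathbb F=\Fun(\B,\mathrm{Cat})$ the Day convolution product.
Unstraightening $\Un:\mathbb F\to\mathrm{Cat}$ preserves colimits, is
lax monoidal, and identifies commutative algebras in $\mathbb F$ with
monoidal cocartesian fibrations over $\B$; see \cite{GHN}, \cite{Ra}.
It sends the unit to $\M$.

A monoidal functor $j:\B\to\mathbb A$ to a monoidal $2$-category gives
a commutative algebra $E_j(S)=\mathbb A(\mathbf 1,jS)$ in $\mathbb F$.
The unfolding theorem \cite[Section 3.3]{L3}, \cite{HN} states that
$j\mapsto E_j$ is an equivalence between essentially surjective $j$ and
commutative algebras in $\mathbb F$. Indeed, restriction of
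$\mathrm{Cat}$-valued presheaves along such a $j$ is conservative and
preserves colimits. It satisfies the projection formula because $\B$
has duals. Hence presheaves on $\mathbb A$ are $E_j$-modules
\cite[Proposition 5.29]{MNN}, and $\mathbb A$ consists of the free
modules on representables.

In particular, let $i:\B\to\mathbb A$ be essentially surjective and let
$j:\B\to\mathbb T$ be arbitrary. Then monoidal extensions of $j$ to
$\mathbb A$ are the same as algebra maps $E_i\to E_j$.

\subsection{Open/closed bordisms}\label{open-closed}

Let $\Bord^{\mathrm{mid}}$ be the extended $2$-dimensional bordism
category, restricted to those $2$-morphisms all of whose components
meet both the source and the target. These are the surfaces built from
handles of index one. Let $\OC\to\B$ be its unfolding.

The objects of $\OC$ are compact $1$-manifolds. A morphism $M\to N$ is
a surface $W$ with incoming boundary $M$, outgoing boundary $N$, and
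free boundary $F_W$, such that every component meets both $N$ and
$M\cup F_W$. The mapping spaces are disjoint unions of the spaces
$B\mathrm{Diff}(W\text{ rel }M\sqcup N)$, which are aspherical. The
functor to $\B$ sends $W$ to $F_W$. Its cocartesian arrows are the
embeddings, that is, the arrows from $\M$. Let $\Op\subset\OC$ be the
full subcategory on the objects of $\D$.

We use two results about surfaces. The first concerns the category of
connected ribbon graphs with $n\geq1$ labelled legs and all valences at
least three, whose morphisms collapse forests. Thickening identifies
its classifying space with the moduli space of connected surfaces with
$n$ parametrized boundary intervals, discs being excluded when
$n\leq2$; see \cite{H}, \cite{E}.

The second is \emph{excision}. For $U\in\D$ and $N\in\M$, composition
gives an equivalence
\begin{equation}\label{excision}
\colim_{U'\in\D_{/N}}\OC(U,U')\ \simeq\ \OC(U,N).
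\end{equation}
This is the main theorem of \cite{BSZ}, applied to the Yoneda embedding
of the open bordism category. That paper does not require components to
meet the outgoing boundary. However, composing with an embedding
$U'\to N$ neither creates nor destroys this property, so the
equivalence restricts to our spaces.

\subsection{From intervals to circles}\label{extension-section}

We will use the following observation about commutative algebras $E$
and $X$ in an $\infty$-operad. By the end formula for natural
transformations \cite[Section 5]{GHN}, the space of algebra maps
$E\to X$ is a limit of finite products of the spaces of multilinear
maps $(E,\dots,E)\to X$. The limit is indexed by the twisted arrow
category of finite pointed sets. Thus a comparison of spaces of algebra
maps may be checked on $n$-linear maps, for all $n\geq0$.

\begin{lem}\label{extension}
Let $\E\to\B$ be a monoidal cocartesian fibration whose unit $\M\to\E$
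is essentially surjective. Assume that \eqref{excision} holds for $\E$,
and let $\E^o\subset\E$ be the full subcategory on the objects of $\D$.
\begin{enumerate}
\item For an algebra $A$ in $\C$, restriction identifies monoidal
extensions of $\int A$ to $\E$ with monoidal extensions of $A$ to
$\E^o$.
\item For a monoidal cocartesian fibration $\mathcal F\to\B$,
restriction identifies monoidal functors $\E\to\mathcal F$ over $\B$
which preserve cocartesian arrows with monoidal functors
$\E^o\to\mathcal F$ over $\B$ which send $\D$ to cocartesian arrows.
\end{enumerate}
\end{lem}
\begin{proof}
Excision says that $\D_{/N}\to\E^o_{/N}$ is cofinal. Hence the left Kan
extension from $(\E^o)^n$ to $\E^n$ is computed at $(N_1,\dots,N_n)$ by
a colimit over $\prod_i\D_{/N_i}$.

For (1), functors $(\E^o)^n\to\C$ are the same as functors $\E^n\to\C$
which are Kan extended. The latter are closed under tensor product in
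$\C$. They are also closed under precomposition with disjoint union,
because $\D_{/M\sqcup N}\simeq\D_{/M}\times\D_{/N}$. By the observation
above, monoidal functors on $\E^o$ are the same as Kan extended
monoidal functors on $\E$. By cofinality, these are the functors whose
restriction to $\M$ is Kan extended from $\D$. Now take the fiber over
$A$.

For (2), use Kan extensions relative to $\mathcal F\to\B$. The category
$\prod_i\D_{/N_i}$ has an initial object, and our diagrams send all its
arrows to cocartesian arrows. The relative colimit therefore exists,
and a cone is a relative colimit exactly when its arrows are
cocartesian \cite[Proposition 4.3.1.12]{L1}. By cancellation applied to
$\emptyset\to M\to N$, the Kan extensions are exactly the extensions
which preserve cocartesian arrows. The claim for $n$-linear maps
follows from \cite[Proposition 4.3.2.15]{L1}, and we apply the
observation again.
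\end{proof}

\section{V$_k$-algebras}\label{algebras}

\subsection{V$_k$-algebras in a monoidal category}

A \emph{graph} is a finite directed ribbon graph with labelled incoming
and outgoing legs, without directed cycles, in which every vertex has
an outgoing edge. A component may be a single edge without vertices.
The \emph{type} of a vertex is its number of outgoing edges. Every
component has an outgoing leg, so graphs have no automorphisms.

A morphism $\gamma'\to\gamma$ presents $\gamma'$ as the result of
substituting a planar tree for each vertex of $\gamma$. The tree
without vertices may be substituted for a \emph{passing} vertex, that
is, one with a single input and a single output. Let $\G_k(p,q)$ be the
ordinary category of graphs with $p$ inputs, $q$ outputs, and vertices
of type at most $k$. Under grafting and disjoint union, the classifying
spaces $|\G_k(p,q)|$ are the mapping spaces of a monoidal category
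$\Op_k$. For $k=1$ the graphs are rooted forests, and $\Op_1\simeq\D$.

\begin{defn}
A \emph{V$_k$-algebra} in $\C$ is a monoidal functor $\Op_k\to\C$. Its
underlying algebra is the restriction to $\Op_1$.
\end{defn}

This is a condition on trees only. Let $\mathcal V$ be the collection
of planar corollas of types $1,\dots,k$. On collections with
$1,\dots,k$ outputs, let $T_k$ be the monad of directed trees with at
most $k$ outputs, and let $P_k$ be the free PROP functor. Contraction
makes $\mathcal V$ a $T_k$-algebra. A chain of $n$ substitutions is an
element of $P_kT_k^n\mathcal V$, so the nerve of $\G_k$ is the bar
construction $B(P_k,T_k,\mathcal V)$. Thus a V$_k$-algebra has an
operation for each corolla, a homotopy for each tree with at most $k$
outputs, and higher homotopies for nested trees.

\subsection{Graphs and surfaces}

Thickening sends a graph to a morphism of $\Op$, and a substitution to
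an isotopy class of diffeomorphisms. It respects grafting and disjoint
union. As the mapping spaces of $\Op$ are aspherical, this defines
monoidal functors $\Op_k\to\Op$.

We first remove redundant vertices, one component at a time. The trees
with no input and one output have a terminal object, the \emph{unit}
corolla. In any other component, a subtree without legs which is
attached by a single edge must flow toward that edge. Pruning these
subtrees is left adjoint to the inclusion of the graphs without them,
since any morphism to such a graph contracts them. Among pruned graphs,
erasing passing vertices is right adjoint to the inclusion of the
graphs without passing vertices.

Adjoint functors induce homotopy equivalences. Hence
$|\G_k(p,q)|\simeq|\R_k(p,q)|$, where $\R_k$ consists of the
\emph{reduced} graphs. Apart from unit components, each vertex of a
reduced graph is at least trivalent or is a bivalent source. The
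morphisms of $\R_k$ contract forests.

\begin{prop}\label{presentation}
The functor $\Op_\infty\to\Op$ is an equivalence.
\end{prop}
\begin{proof}
It suffices to consider connected graphs. A disc with one or two legs
carries a unique reduced graph, so we exclude these cases. Let $\pi$ be
the functor which forgets directions and erases bivalent sources. By
the first result in section \ref{open-closed} and Quillen's Theorem A,
we must show that the comma category $G\downarrow\pi$ is contractible
for each undirected ribbon graph $G$.

Adjoin a symbol $\infty$ to the vertices of $G$. Regard a half-edge at
$v$ on an internal edge as an arrow from $v$ to the other end. Regard a
half-edge at $v$ on an outgoing leg as an arrow from $v$ to $\infty$.
Let $H$ be the set of these arrows. A \emph{circuit} is a directed
cycle of arrows which repeats no vertex and no edge of $G$.

An object $G\to\pi\gamma$ determines a subset $\sigma\subset H$ as
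follows. On a collapsed edge take both arrows. On a directed edge or
outgoing leg take the arrow in its direction. On an edge or leg
carrying a bivalent source take none. The collapsed edges form a forest
with acyclic quotient exactly when $\sigma$ contains no circuit. In
that case, every vertex of the quotient has an outgoing edge exactly
when $\sigma$ contains a path from every vertex to $\infty$. Call
$\sigma$ \emph{admissible} if it has these two properties. Contracting
an edge of $\gamma$ adds an arrow to $\sigma$. Thus $G\downarrow\pi$ is
the poset of admissible sets.

The minimal admissible sets are the spanning trees $T$ directed toward
$\infty$. Cover the poset by the upper sets $\{\sigma\supset T\}$. The
intersection belonging to $T_1,\dots,T_m$ has a least element if
$\bigcup T_i$ is admissible, and is empty otherwise. So the poset has
the homotopy type of the nerve of this cover.

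We find the same nerve in a convex set. Let $\Pi\subset[0,1]^H$ be the
polytope of cost functions for which every circuit costs at least $1$.
It contains the constant function $1$. For $c\in\Pi$, let $d_T(v)$ be
the cost of the path in $T$ from $v$ to $\infty$. Define
$\Pi_T\subset\Pi$ by the linear inequalities
$$d_T(v)\leq c(h)+d_T(w)\qquad\text{for all arrows }h:v\to w.$$
They say that $T$ is a tree of cheapest paths. Such a tree exists for
every $c$, so the polytopes $\Pi_T$ cover $\Pi$.

If $c\in\bigcap\Pi_{T_i}$, then the $d_{T_i}$ are all equal to one
function $d$, and $c(h)=d(v)-d(w)$ on $\bigcup T_i$. A circuit in this
union would have cost zero, so the union is admissible. Conversely, if
the union is admissible, the function equal to $0$ on it and $1$
elsewhere lies in $\bigcap\Pi_{T_i}$. The two covers therefore have the
same nerve, which is contractible because $\Pi$ is.
\end{proof}

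\begin{prop}\label{open-hairs}
For $k\geq2$, the maps $\Op_k(U,U')\to\Op(U,U')$ have
$(2k-4)$-connected fibers. For every $k$, precomposition with
$\emptyset\to U$ gives an equivalence
$$\Op_k(U,U')\ \simeq\
\Op(U,U')\times_{\Op(\emptyset,U')}\Op_k(\emptyset,U').$$
\end{prop}
\begin{proof}
By \cite[Theorem 3.10]{PT1}, the reduced expansions of a non-unit
vertex with $m$ inputs and $n$ outputs index the cells of a polyhedral
ball of dimension $m+2n-4$. Hence $|\R_\infty(p,q)|$ is a CW complex
with one cell for each graph, namely the product of the balls of its
vertices. A vertex of type greater than $k$ contributes at least $2k-2$
to the dimension. The subcomplex $|\R_k(p,q)|$ thus contains the
$(2k-3)$-skeleton, which proves the first claim.

On reduced graphs, precomposition with one unit is the functor
$\R_k(p+1,q)\to\R_k(p,q)$ which deletes the last incoming leg and
reduces. An object in the fiber over $\gamma$ is a position for this
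leg. It is a corner of a vertex or a side of an edge, and each side
maps to its adjacent corners. A unit component offers a single
position. The fiber therefore has the homotopy type of the free
boundary of the thickening of $\gamma$.

A contraction of $\gamma$ carries positions to positions, sending a
side of a contracted edge to the resulting corner. These are
cocartesian lifts, and they induce homotopy equivalences of fibers. By
Quillen's Theorem B, the fibers are the homotopy fibers. They do not
depend on $k$, since attaching an incoming leg changes no type and
creates at most a vertex of type $1$. The second claim follows by
comparison with $k=\infty$ and induction on $p$.
\end{proof}

\subsection{V$_k$-algebras of dimension $d$}\label{dimension}

Let $\mathcal L$ be the monoidal groupoid of graded infinite cyclic
groups, with the Koszul symmetry. The determinant line
$\tau(W)=\det C_*(W,N;\mathbb Z)$ is multiplicative under gluing and
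disjoint union. It defines a monoidal functor $\tau:\OC\to B\mathcal L$,
canonically trivial on $\M$.

For a monoidal category $\E$ over $\OC$, let $\E^\tau$ be the fiber of
$\E\to B\mathcal L$. Its objects are pairs $(M,\ell)$. A morphism to
$(N,\ell')$ is a morphism $W:M\to N$ together with an isomorphism
$\ell\cong\tau(W)\otimes\ell'$. Given a monoidal functor
$\lambda:\mathcal L\to\C$, a \emph{twisted} monoidal functor on $\E$ is
a monoidal functor $\E^\tau\to\C$ extending $\lambda$.

For $\C=D(R)$ and $\lambda(\ell)=R\otimes\ell^{\otimes d}$, a twisted
monoidal functor on $\Op_k$ is called a V$_k$-algebra \emph{of
dimension $d$}. It is an algebra over the chains of $\Op_k$ with
coefficients in $\tau^{\otimes d}$. The twist shifts a vertex of type
$n$ by $-d(n-1)$, as in \cite[Definition 3.1]{TZ}. For odd $d$, we use
it to fix the signs in that definition.

\begin{prop}\label{classical}
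Let ${\bf k}$ be a field of characteristic zero. Every strictly unital
V$_k$-algebra of dimension $d$ in the sense of \cite{TZ} defines a
V$_k$-algebra of dimension $d$ in $D({\bf k})$, with the same
underlying algebra. No finiteness is needed if the structure tensors
are read as multilinear maps.
\end{prop}
\begin{proof}
First let $d=0$. Let $Q'$ be the complex of reduced trees other than
the unit, with at most $k$ outputs, and with the differential given by
edge expansion. A V$_k$-algebra of \cite{TZ} is a map of differential
graded $T_k$-algebras $Q'\to\operatorname{End}_A$. By \cite{PT2}, the
homology of $Q'$ is concentrated in degree zero, with one generator for
each cyclic order of the legs.

Let $Q$ be obtained from $Q'$ by adding a strict unit. Inserting the
unit erases a binary product and kills any other vertex. This commutes
with the differential: the two expansions which multiply the unit with
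one of its neighbors are consecutive terms of a Hochschild
differential, and cancel. Thus $Q\to{\bf k}\mathcal V$ is a
quasi-isomorphism of $T_k$-algebras. Since $T_k$ and $P_k$ preserve
quasi-isomorphisms in characteristic zero, we obtain maps of
differential graded PROPs
$$C_*(\Op_k)=B(P_k,T_k,{\bf k}\mathcal V)\xleftarrow{\ \sim\ }
B(P_k,T_k,Q)\longrightarrow\operatorname{End}_A.$$
This is the required structure. For general $d$, tensor $Q$ and
${\bf k}\mathcal V$ with $\tau^{\otimes d}$.
\end{proof}

The same cancellation shows that a strict unit can be adjoined to any
V$_k$-algebra of \cite{TZ}. In this way the non-unital algebras are
included.

\section{$\OC_k$ and string operations}\label{operations}

\subsection{The category $\OC_k$}

Let $h_k:\M\to\PSh(\Op_k)$ be factorization homology of the
representable algebra $I$, so that
$$h_k(N)(U)=\colim_{U'\in\D_{/N}}\Op_k(U,U').$$
By Proposition \ref{presentation} and Lemma \ref{extension}, $h_\infty$
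extends to a monoidal functor $\OC\to\PSh(\Op)$. By excision it sends
$N$ to $\OC(-,N)$.

\begin{defn}
$\OC_k$ is the full monoidal subcategory of
$\OC\times_{\PSh(\Op)}\PSh(\Op_k)$ on the objects coming from $\M$.
\end{defn}

Thus $\OC_\infty\simeq\OC$. For $U\in\D$ we have
$\OC_k(U,N)\simeq h_k(N)(U)$. Hence $\OC_k$ contains $\Op_k$ as a full
subcategory and satisfies excision.

A point of $\OC_k(\emptyset,N)$ is represented by a graph whose
outgoing legs are placed on $N$. If $N$ is closed and we shrink its
circles to vertices of type $0$, we see the acyclic graphs of
$\mathcal{DG}_k^\bullet$. The next proposition shows that the same
graphs describe all morphisms.

\begin{prop}\label{closed-hairs}
For all $M$ and $N$,
$$\OC_k(M,N)\ \simeq\
\OC(M,N)\times_{\OC(\emptyset,N)}\OC_k(\emptyset,N).$$
Consequently, $\OC_k\to\B$ is a monoidal cocartesian fibration whose
cocartesian arrows are the embeddings.
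\end{prop}
\begin{proof}
We use the following case of \cite[Theorem A.3.1]{L2}, applied to
configuration spaces. Let $\alpha\mapsto G_\alpha$ be a monotone family
of open subsets of a $1$-manifold $G$ without boundary. Suppose that
for each finite subset of $G$, the $\alpha$ for which $G_\alpha$
contains it form a nonempty cofiltered poset. Then
\begin{equation}\label{descent}
\colim_\alpha\Emb(U,G_\alpha)\simeq\Emb(U,G)\qquad\text{for }U\in\D.
\end{equation}
Let $\mathcal U$ be the poset of finite disjoint unions of closed
intervals in the interior of $N$. By \eqref{descent}, the functor
$\mathcal U\to\D_{/N}$ is cofinal.

Assume first that $M=U\in\D$. Since $\emptyset\to U$ is cocartesian in
$\OC$, the fiber of $\OC(U,N)\to\OC(\emptyset,N)$ over $W$ is
$\Emb(U,F_W)$, naturally in $N$ and $W$. Let $\mathcal K\to\mathcal U$
be the left fibration of pairs $z=(U',x)$ with
$x\in\Op_k(\emptyset,U')$. Its classifying space is
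$\OC_k(\emptyset,N)$. Consider the map of functors on $\mathcal K$
$$X(z)=\Emb(U,F_x)\longrightarrow
Y(z)=\Emb\big(U,F_x\cup(N\setminus\operatorname{int}U')\big).$$
By Proposition \ref{open-hairs}, the colimit of $X$ is $\OC_k(U,N)$.
The colimit of $Y$ is the fiber product in the statement.

For any functor on $\mathcal K$ one has
$\colim_{\mathcal K}\simeq
\colim_{z\in\mathcal K^{op}}\colim_{\mathcal K_{z/}}$.
It therefore suffices to compare the colimits over $\mathcal K_{z/}$,
which is the poset of all $U''\supset U'$. On this poset $Y$ is
constant, and $X$ is given by embeddings into the subsets
$$F_x\cup(U''\setminus\operatorname{int}U')\ \subset\
F_x\cup(N\setminus\operatorname{int}U').$$
Their interiors satisfy the hypothesis of \eqref{descent}. Indeed, a
finite set can be covered by enlarging $U'$ by small intervals, and two
enlargements have as a lower bound their intersection with isolated
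points removed. This proves the formula for $M\in\D$.

In general, $\Map(h_kM,h_kN)$ is the limit of $\OC_k(U,N)$ over
$U\in\D_{/M}$. This index category is contractible. Taking the limit of
the formula just proved gives
$$\Map(h_kM,h_kN)\simeq\Map(h_\infty M,h_\infty N)
\times_{\OC(\emptyset,N)}\OC_k(\emptyset,N).$$
Pulling back to $\OC(M,N)$ proves the formula.

The formula says that $\emptyset\to M$ is cocartesian for
$\OC_k\to\OC$. By cancellation, so is every embedding. Embeddings are
cocartesian for $\OC\to\B$, lift all arrows of $\B$, and are closed
under disjoint union. This gives the last claim.
\end{proof}

\subsection{The action on the Hochschild complex}

\begin{thm}\label{main}
Let $1\leq k\leq\infty$, and let $A$ be an algebra in $\C$. The space
of V$_k$-structures on $A$ is equivalent to the space of monoidal
functors $\OC_k\to\C$ extending $\int A$. In particular, every
V$_k$-algebra determines a monoidal functor
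$$\OC_k\longrightarrow\C,\qquad I\mapsto A,\quad S^1\mapsto CH(A).$$
The same holds with any twist $\lambda$.

For $k\geq2$, the fiber of $\OC_k(M,N)\to\OC(M,N)$ over a surface $W$
is $(2k-4)$-connected. It is contractible if $\chi(N)-\chi(W)\leq k-1$.
\end{thm}
\begin{proof}
By Proposition \ref{closed-hairs}, Lemma \ref{extension} applies to
$\OC_k$ and gives the first claim. The projection $\OC_k^\tau\to\OC_k$
is pulled back from a map of spaces, so it induces equivalences on
slices. Also $\M^\tau\simeq\M\times\mathcal L$. The proof of the lemma
thus applies to $\OC_k^\tau$, with $\D_{/N}\times\{\ell\}$ as the
cofinal category over $(N,\ell)$. This gives the twisted case.

For the fibers, Proposition \ref{closed-hairs} lets us assume
$M=\emptyset$. By excision, the category of factorizations
$\emptyset\xrightarrow{W'}U'\to N$ of $W$ through an embedding is
contractible. Our fiber is the colimit, over this category, of the
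fibers of $\Op_k(\emptyset,U')\to\Op(\emptyset,U')$ over $W'$. These
are $(2k-4)$-connected by Proposition \ref{open-hairs}, and hence so is
the colimit. Finally, a graph in $W'$ with vertices of types $n_v$
satisfies
$$\sum_v(n_v-1)=\chi(U')-\chi(W')=\chi(N)-\chi(W).$$
If this is at most $k-1$, the condition $n_v\leq k$ is automatic, and
all these fibers are contractible.
\end{proof}

Let $\Gamma_{g,n}$ be the mapping class group of a surface of genus $g$
with $n$ parametrized boundary circles, and let $M_{g,n}$ be the moduli
stack of curves. Write $CC(A)=CH(A)_{hS^1}$ for the cyclic chains.

\begin{coro}\label{range}
Let $R$ be a commutative ring, and let $A$ be a V$_k$-algebra of
dimension $d$ in $D(R)$, with $k\geq2$. Let $p,q\geq1$ and
$b=2g-2+p+q>0$. If $i\leq2k-4$ or $b\leq k-1$, there are canonical
operations
\begin{align*}
H_i(\Gamma_{g,p+q};R)\otimes H_*(CH(A)^{\otimes p})
&\to H_{*+i-db}(CH(A)^{\otimes q}),\\
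H_i(M_{g,p+q};R)\otimes H_*(CC(A)^{\otimes p})
&\to H_{*+i+p-db}(CC(A)^{\otimes q}).
\end{align*}
Within this range, the first family is compatible with gluing, with the
signs given by $\tau^{\otimes d}$.
\end{coro}
\begin{proof}
The line $\tau$ has degree $-b$. It has trivial monodromy, since the
boundary components are not permuted and symplectic matrices have
determinant one. In the stated range,$\OC_k(M,N)\to\OC(M,N)$ is a homology isomorphism over the component in
question. This gives the first family.

The map stays a homology isomorphism in this range after taking
homotopy orbits for the rotations of the $p+q$ circles. By
functoriality, chains on the orbit space act from
$(CH(A)^{hS^1})^{\otimes p}$ to $CC(A)^{\otimes q}$. Precomposing with
the norm maps $CC(A)[1]\to CH(A)^{hS^1}$ gives the second family.
\end{proof}

Passing to linear duals exchanges inputs and outputs, and gives
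operations on cochains in the direction used in \cite{TZ}.

\subsection{An example: the obstruction in degree $2k-3$}

The two conditions in Corollary \ref{range} first fail together when
$i=2k-3$ and $b=k$. There the action on Hochschild homology no longer
factors through moduli space.

\begin{prop}
Let $2\leq k<\infty$, and let $N$ be a union of $k+1$ circles. There is
a V$_k$-algebra $A$ over $\mathbb Q$, with $\dim_{\mathbb Q}A=k+3$, and
a class of genus zero in $H_{2k-3}(\OC_k(S^1,N);\mathbb Q)$ which
vanishes in $\OC(S^1,N)$ but acts nontrivially on the Hochschild
homology of $A$.
\end{prop}
\begin{proof}
We take $d=0$. Start with a basis $a_1,\dots,a_{k+1},e$, where
$|a_1|=2k-4$, $|a_k|=1$, and the other degrees are zero. Define one
operation of type $k$, with no input and outputs $a_1,\dots,a_{k-1},e$.
Define one operation of type $2$, with input $e$ followed in the cyclic
order by the outputs $a_k,a_{k+1}$. Extend both by cyclic symmetry, and
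let all other operations vanish. The only nonzero composite passes
through $e$ and has $k+1$ outputs. Hence all boundary conditions of a
V$_k$-algebra hold. Let $A$ be obtained by adjoining a unit.

The differential of the corolla with $k+1$ outputs and no inputs is a
cycle $z$ of degree $2k-3$. Its vertices have type at most $k$. On $A$
it evaluates to a tensor in which $a_1\otimes\dots\otimes a_{k+1}$ has
coefficient $\pm1$. In the notation of Proposition \ref{classical}, the
$T_k$-algebra $Q'$ is cofibrant, so $Q'\to Q$ lifts to $B(T_k,T_k,Q)$.
Thus $z$ defines a homology class of
$\Op_k(\emptyset,I^{\sqcup(k+1)})$ with the same nonzero value. This
class lies over discs, whose moduli spaces are contractible. Passing to
a summand, we may assume that it lies in the fiber over one disc.

Embed each outgoing interval in a circle of $N$, and declare the
remaining boundary circle incoming. By Proposition \ref{closed-hairs},
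we obtain a class in one fiber of $\OC_k(S^1,N)\to\OC(S^1,N)$. It has
positive degree, so it vanishes in the base. Its value on the class of
the unit is the image of a nonzero tensor under
$A^{\otimes(k+1)}\to CH(A)^{\otimes(k+1)}$. This map is split injective
because $A$ is graded commutative.
\end{proof}

\section{Some extensions and applications}\label{variations}

\subsection{Fully extended string operations}

By Proposition \ref{closed-hairs} and section \ref{unfolding},
$\OC_k\to\B$ is the unfolding of a monoidal $2$-category $\Bord^{(k)}$.
Its objects are $0$-manifolds and its $1$-morphisms are bordisms. A
$2$-morphism is a surface of middle index together with a point in its
space of directed graphs of type at most $k$. We obtain a sequence
$$\Bord^{(1)}\to\Bord^{(2)}\to\cdots\to
\Bord^{(\infty)}\simeq\Bord^{\mathrm{mid}}.$$

Let $\mathbb T$ be any monoidal $2$-category. By the one-dimensional
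cobordism hypothesis \cite{L3}, \cite{Hz}, a dualizable object $X$ is
the same as a monoidal functor $j:\B\to\mathbb T$.

\begin{defn}\label{object}
A \emph{V$_k$-object} of $\mathbb T$ is a dualizable object $X$
together with a monoidal functor $\Op_k\to\Un(E_j)$ over $\B$ which
sends $\Op_1$ to cocartesian arrows. A \emph{pre-Calabi--Yau object} is
a V$_\infty$-object.
\end{defn}

The condition on $\Op_1$ forces the interval to go to the coevaluation
$\mathbf 1\to X\otimes X^\vee$. A corolla of type $n$ then gives a
$2$-morphism from the cyclic permutation of $X^{\otimes n}$ to the
identity, and trees give the homotopies between composites of these.
For algebras and bimodules, such a $2$-morphism is a higher Hochschild
cocycle of order $n$ in the sense of \cite{KTV}.

\begin{thm}\label{extended}
For every $1\leq k\leq\infty$ and every monoidal $2$-category
$\mathbb T$, the space of monoidal functors $\Bord^{(k)}\to\mathbb T$
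is equivalent to the space of V$_k$-objects of $\mathbb T$.
\end{thm}
\begin{proof}
Fix the restriction $j$ to $\B$. By unfolding, its extensions are the
monoidal functors $\OC_k\to\Un(E_j)$ over $\B$ which preserve
cocartesian arrows. By Lemma \ref{extension}(2), these are the
V$_k$-object structures on $j$.
\end{proof}

The same proof applies to $\Op_k^\tau\subset\OC_k^\tau$. It gives the
twisted version, in which the $1$-morphisms of $\Bord^{(k)}$ carry a
graded line.

\subsection{Algebras and bimodules}

Now let $\mathbb T$ be the $2$-category of presentable $\C$-linear
categories and colimit preserving $\C$-linear functors. Its full
subcategory on the module categories $\Mod_A$ is the Morita
$2$-category of algebras, bimodules, and bimodule maps
\cite[Section 4.8]{L2}.

\begin{thm}\label{morita}
For every $k$ and every algebra $A$ in $\C$, the space of
V$_k$-structures on $A$ is equivalent to the space of monoidal functors
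$\Bord^{(k)}\to\mathbb T$ with an identification of the value at the
positive point with $\Mod_A$. The same holds with any twist $\lambda$.
\end{thm}
\begin{proof}
We compare extended theories with functors $\OC_k\to\C$ by forgetting
module structures.

\emph{The forgetful functor.} Consider the monoidal category of pairs
$(\mathcal X,u)$, where $u:\mathcal X\to\C$ is a $1$-morphism of
$\mathbb T$. A morphism to $(\mathcal Y,v)$ is a functor $F$ in
$\mathbb T$ with a transformation $u\Rightarrow vF$. For module
categories with their forgetful functors, this is a bimodule $P$ with a
point $\mathbf 1\to P$. The pair belonging to $A$ is dual to the pair
belonging to $A^{op}$. Both duality bimodules are $A$, pointed by its
unit.

The one-dimensional cobordism hypothesis gives a monoidal functor from
$\B$ to this category of pairs. Let $j:\B\to\mathbb T$ be its first
component, and put $J=E_j$. Then $J(S)=\Mod_{A^S}$, where $A^S$ has a
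factor $A$ or $A^{op}$ for each point of $S$. Evaluating the second
component gives a monoidal functor $u:\Un(J)\to\C$.

For $X\in J(S)$, define an $\M$-linear functor
$$\rho(X):\B_{S/}\to\C,\qquad F\mapsto u\big(j(F)X\big).$$
The assignment $\rho$ preserves colimits. Write $Z:\M\to\C$ for the
case $S=\emptyset$, $X=\mathbf 1$.

The $\M$-linear functor $\iota:\M\to\B_{S/}$, given by
$M\mapsto M\sqcup\mathrm{id}_S$, has an $\M$-linear right adjoint $r$.
By duality in $\B$, it sends a bordism $F$ to its underlying
$1$-manifold. The object $Z(rF)$ underlies the bimodule defining
$j(F)$. The unit constraint of the relative tensor product therefore
shows that the canonical map
\begin{equation}\label{free}
c\otimes Z(rF)\longrightarrow\rho(c\otimes A^S)(F)
\end{equation}
is an equivalence for every $c\in\C$.

\emph{The functor $Z$ is $\int A$.} The algebra $I\in\M$ acts on
$\mathrm{id}_+\in\B_{+/}$. Hence $Z(I)$ acts $\C$-linearly on the
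forgetful functor of $\Mod_A$, whose algebra of endomorphisms is $A$.
This gives an algebra map $Z(I)\to A$ which is the identity on
underlying objects.

It remains to check the circle. Let $S=\{+,-\}$, and let
$F:S\to\emptyset$ be an arc. Placing $n$ intervals along $F$ gives a
simplicial object $F_n=\mathrm{id}_S\sqcup I^{\sqcup n}$ of $\B_{S/}$,
augmented over $F$. For free $X$, equation \eqref{free} identifies
$\rho(X)(F_\bullet)\to\rho(X)(F)$ with the bar resolution of $A$,
tensored with $c$. It is therefore a colimit diagram for free $X$, and
hence for all $X$. For the diagonal bimodule, this says that $Z(S^1)$
is the cyclic bar construction. Thus $Z\simeq\int A$.

\emph{Full faithfulness.} For $E_1,\dots,E_n\in\mathbb F$,
unstraightening and composing with $u$ gives a functor
$$\rho:\operatorname{Nat}(E_1\otimes\dots\otimes E_n,J)\to
\Fun_\M(\Un E_1\otimes_\M\dots\otimes_\M\Un E_n,\C).$$
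We claim that it is fully faithful.

Suppose first that $E_i=\B(S_i,-)$, and put $S=\bigsqcup S_i$. The
source is $\Mod_{A^S}$. Tensoring the adjunctions $\iota\dashv r$ for
the $S_i$ shows that evaluation at $(\mathrm{id}_{S_i})_i$ has the left
adjoint $r^*$. By \eqref{free}, we have $r^*c\simeq\rho(c\otimes A^S)$.
Therefore
$$\Map(\rho(c\otimes A^S),\rho X)\simeq\Map(c,uX)
\simeq\Map(c\otimes A^S,X).$$
Free modules generate under colimits and $\rho$ preserves colimits, so
the claim holds in this case.

In general, each $E_i$ is a colimit of functors $\B(S,-)\times[m]$.
Both sides turn these colimits into limits, and turn products with
$[m]$ into $\Fun([m],-)$. Thus $\rho$ is a limit of fully faithful
functors, which proves the claim. Moreover, a functor lies in the image
of $\rho$ exactly when its restrictions along all tuples of maps
$\B(S_i,-)\to E_i$ do.

\emph{Conclusion.} Let $E$ be the straightening of $\OC_k$. Every
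object of $E(S)$ is a $1$-manifold, so every map $\B(S,-)\to E$ factors
through the unit of $\mathbb F$. When all $E_i$ are the unit, $\rho$ is
the identity of $\C$. Hence $\rho$ is an equivalence when all $E_i$
equal $E$. By the observation in section \ref{extension-section},
algebra maps $E\to J$ are the same as monoidal functors $\OC_k\to\C$
extending $Z$. Unfolding and Theorem \ref{main} finish the proof.

In the twisted case, replace the unit by the algebra $E'$ with
$\Un E'=\M\times\mathcal L$, mapped to $J$ by $\lambda$. Every object
of $\OC_k^\tau$ comes from $E'$. So the description of the image shows
that $\rho$ for $E$ is the pullback of $\rho$ for $E'$, and the same
argument applies to maps under $E'$.
\end{proof}

\begin{coro}
For every $k$, Morita equivalent algebras in $\C$ have equivalent
spaces of V$_k$-structures.
\end{coro}

For $k=\infty$ in characteristic zero, Morita invariance is due to
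Yeung \cite{Y}.

\subsection{Stable operations}

Tamanoi \cite{Ta} showed that stable classes act trivially in the
string topology of a closed manifold. Since Theorem \ref{main} is
compatible with gluing, a trace argument gives the same conclusion for
all V$_\infty$-algebras over a field.

\begin{coro}
Let $A$ be a V$_\infty$-algebra of dimension $d\neq0$ over a field
${\bf k}$ of any characteristic. If $p,q\geq1$ and $3i\leq2g-4$, then
$H_i(\Gamma_{g,p+q};{\bf k})$ acts by zero on the Hochschild homology
$H$ of $A$.
\end{coro}
\begin{proof}
Let $\vartheta:H\to H$ be the operation of the torus with one input and
one output. It is the coproduct $\Delta$ followed by the product, and
has degree $-2d$. By Harer stability in the form of \cite{RW}, gluing
this torus gives a surjection $H_i(\Gamma_{g,n})\to H_i(\Gamma_{g+1,n})$
for $3i\leq2g$. It thus suffices to prove $\vartheta^2=0$.

Fix a homogeneous $x\in H$ and a homogeneous functional $\varphi$ on
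$H$. Write $\Delta x=\sum x'\otimes x''$, and define the operator of
finite rank
$$T(y)=\sum\varphi(y\cdot x'')\,x'.$$
Diffeomorphic surfaces give the relations
$\vartheta(y)\cdot z=\pm y\cdot\vartheta(z)$ and
$(\vartheta\otimes1)\Delta=\pm(1\otimes\vartheta)\Delta$. Hence
$T\vartheta=\pm\vartheta T$. So $\vartheta$ preserves the finite
dimensional graded image of $T$. It is nilpotent there, because its
degree is nonzero. Therefore $T\vartheta$ is nilpotent, and
$$0=\operatorname{tr}(T\vartheta)
=\sum\varphi\big(\vartheta(x')\cdot x''\big)
=\pm\varphi(\vartheta^2x).\qedhere$$
\end{proof}

In particular, the action on homology is not faithful over a field. We
do not know its kernel outside the stable range.

\end{document}
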